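\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ef}{E_{\mathrm{free}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tp}{\widetilde{\phi}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\tmu}{\widetilde{\mu}}
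\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title{Global Weak Solutions and Eventual Separation for a Diffuse Interface Model of
Two-phase Flows with a Soluble Surfactant and Degenerate Mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Navier--Stokes--Cahn--Hilliard system for two incompressible fluids of
different densities with a soluble surfactant, singular potentials and a mass source, in two
or three dimensions. For degenerate mobilities that are merely continuous, and with no balance
condition between mobility and potential, we construct global weak solutions that satisfy an
energy inequality. For the mobility $(1-s^2)^k$ every finite energy datum is admissible if
$k<3$, and this range is sharp in our solution classes. We then prove that every such solution
is bounded uniformly in time. If the mobilities are $C^2$ between the pure phases and the
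source is compatible with them, the solution becomes strictly separated from the pure phases
after a finite time. If the potentials are analytic and the reaction rate is zero or positive
between the pure phases, it converges to a single equilibrium.
\end{abstract}

\section{Introduction}

A surfactant collects at the interface between two fluids and lowers its tension. Diffuse
interface models describe this effect by two order parameters, one for the fluids and one for
the surfactant \cite{EDAT}. Diffusion is expected to stop in a pure phase, which leads to
mobilities that vanish there. This paper concerns existence and long-time behavior in that
degenerate case.

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a smooth bounded domain. We study the
system of Ouyang, Grasselli and Wu \cite{OGW}, an extension of the Abels--Garcke--Gr\"un
model \cite{AGG}:
\begin{equation}\label{sys}
\left\{
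\begin{aligned}
&\partial_t(\rho\bu)+\dv\big(\bu\otimes(\rho\bu-\gamma\bJ_1)\big)-\dv(\nu(\phi_1)D\bu)
+\nabla\pi=\mu_1\nabla\phi_1+\mu_2\nabla\phi_2,\\
&\dv\bu=0,\\
&\partial_t\phi_i+\bu\cdot\nabla\phi_i+S_i=\dv\bJ_i,\qquad \bJ_i=m_i(\phi_i)\nabla\mu_i,\\
&\mu_i=-\beta_i\Delta\phi_i+F_i'(\phi_i)+P_i,\qquad i=1,2,
\end{aligned}\right.
\end{equation}
in $Q=\Omega\times(0,\infty)$, together with
\begin{equation}\label{bc}
\bu=\mathbf 0,\quad \partial_\bn\phi_i=\bJ_i\cdot\bn=0\quad\text{on }\partial\Omega,\qquad
(\bu,\phi_i)|_{t=0}=(\bu_0,\phi_{i,0}).
\end{equation}
Here $\bu$ is the velocity, $D\bu$ its symmetric gradient, $\pi$ the pressure, and
$\phi_1\in[-1,1]$ the difference of the volume fractions of the fluids. The density is
$\rho=\gamma\phi_1+\frac{\rho_1+\rho_2}{2}$ with $\gamma=\frac{\rho_1-\rho_2}{2}$, and
$\beta_1=1$. The surfactant fraction $\psi\in[0,1]$ of \cite{OGW} has been replaced by
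$\phi_2=2\psi-1$; this only rescales the coefficients. We write $\phi=(\phi_1,\phi_2)$. The
source and coupling terms are
\[
S_1=\sigma(\phi_1)(\ov{\phi_1}-c),\quad S_2=0,\quad
P_1=\partial_1G(\phi)+\kappa\,\cN(\phi_1-\ov{\phi_1}),\quad P_2=\partial_2G(\phi),
\]
where a bar denotes the spatial mean and $\cN$ is the inverse of the Neumann operator $-\Delta$
on functions of mean zero. The total energy is
$E=\frac12\int_\Omega\rho|\bu|^2+\Ef(\phi)$, with
\[
\Ef(\phi)=\int_\Omega\Big(\sum_{i}\Big[\frac{\beta_i}{2}|\nabla\phi_i|^2+F_i(\phi_i)\Big]
+G(\phi)+\frac\kappa2|\nabla\cN(\phi_1-\ov{\phi_1})|^2\Big).
\]
The model potential is a multiple of the Flory--Huggins entropy
\begin{equation}\label{FH}
(1+s)\ln(1+s)+(1-s)\ln(1-s),
\end{equation}
the concave part of the double well being included in $G$.

Global weak solutions were constructed in \cite{OGW}, following
\cite{ADGn,ADGd,Boyer,EG}. For degenerate mobilities that theorem assumes
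$m_i\in C^1([-1,1])$, the balance condition $m_iF_i''\in C([-1,1])$, a compatibility
condition on $\sigma$, and integrability of the initial entropy, whose density has second
derivative $1/m_i$. For $m_i=(1-s^2)^k$ with $k\ge2$, the last condition forbids a region of
pure phase at time zero. An energy inequality and bounds on $[0,\infty)$ are obtained only
when the source vanishes. For non-degenerate mobilities, the bounds on $[0,\infty)$ require
an extra hypothesis on the solution.

Later work on this model concerns non-degenerate mobilities. Strong solutions, local in time
if $d=3$, are studied in \cite{GOW}. Grasselli and Poiatti \cite{GP} proved convergence to
equilibrium for weak solutions without showing that they regularize. Their method was adapted
to a Darcy--Forchheimer system with surfactant in \cite{GOPW}, again under an integrability
hypothesis on the source. Eventual separation from the pure phases is known for constant
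mobility \cite{AW,AGGio}, and separation holds for non-degenerate mobility when $d=2$
\cite{CGGG}. For degenerate mobility, Conti, Giorgini and Ricchi \cite{CGR} list the
long-time dynamics as an open problem even for the single Cahn--Hilliard equation.

We obtain the following results.
\begin{itemize}
\item Existence holds for continuous mobilities, without the balance condition and under a
weaker entropy condition. The solutions satisfy an energy inequality also in the presence of
the source (Theorem \ref{T1}). For $m_i=(1-s^2)^k$, $0<k<3$, all finite energy data are
allowed.
\item Every solution is bounded on $[0,\infty)$ and approaches the set of equilibria. For
analytic potentials it converges to one of them (Theorem \ref{T2}).
\item After a finite time the solution stays away from the pure phases, so the degeneracy is
transient (Theorem \ref{T3}).
\item The restriction $k<3$ cannot be removed in our solution classes, nor can $k<2$ in the
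class of \cite{OGW} (Theorem \ref{T4}).
\end{itemize}
The second and third results also hold for non-degenerate mobilities, without the extra
hypothesis of \cite{OGW} (Corollary \ref{C2}).

Several tools are borrowed. Defining the flux only where the equation is non-degenerate goes
back to Bernis and Friedman \cite{BF}. Weighted entropies and the threshold $3$ come from the
theory of thin films \cite{BBD,BP,DGG,Gr}; in particular, the integration by parts in
Appendix \ref{appA} is that of Dal Passo, Garcke and Gr\"un \cite{DGG}. The division into good
and bad times is taken from \cite{GP}. Relative entropies for degenerate fourth order systems
were used for weak--strong uniqueness in \cite{HJT}.

Three further ingredients are needed here. First, a state with small dissipation and bounded
weighted $H^2$ norm is strictly separated, whatever the degeneracy (Lemma \ref{rigid}).
Second, adding to the energy only the part of the entropy that lives near the pure phases
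gives a Lyapunov functional which controls the measure of the remaining times
(Section \ref{secLyap}). Third, a relative entropy estimate for one scalar equation, with the
velocity and all lower order terms treated as given, propagates separation from a good time
(Section \ref{secSep}).

\smallskip
\noindent\textit{Plan of this paper.} Section \ref{secMain} contains the assumptions and the
statements. Existence is proved in Section \ref{secEx}, the global bounds and convergence in
Section \ref{secLong}, separation in Section \ref{secSep}, and sharpness in Section
\ref{secSharp}. Two auxiliary lemmas are proved in the appendices.

\section{Main Results}\label{secMain}

\subsection{Preliminaries}
The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We put
$V=H^1(\Omega)$ and
\[
H^k_N=\{f\in H^k(\Omega):\partial_\bn f=0\},\qquad k=2,3.
\]
The spaces $\bm L^2_\sigma$ and $\bm H^k_\sigma$ are the closures of the compactly supported
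smooth solenoidal fields, $\mathbb P$ is the Helmholtz projection, $C_w$ denotes weak
continuity, and $Q_T=\Omega\times(0,T)$. We use $H^2(\Omega)\subset W^{1,6}(\Omega)$, the
compact embedding $H^2(\Omega)\subset C(\ov\Omega)$, and
\begin{equation}\label{GN}
\|w\|_{L^\infty}+\|\nabla w\|_{L^3}\le C\|w\|^{1/4}\|w\|_{H^2}^{3/4},\qquad
\|w\|_{L^6}^2\le C\|w\|\,\|w\|_{H^2}.
\end{equation}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$
on $[1,\infty)$, and set $\chi_n(s)=\chi(n(1-s^2))$. Then $\chi_n\in C_c^\infty(-1,1)$,
$\chi_n\uparrow1$ on $(-1,1)$, and $|\chi_n^{(l)}(s)|\le C(1-s^2)^{-l}$ for $l=1,2$.

\subsection{Basic assumptions}
\begin{itemize}
\item[(H0)] $\rho_1,\rho_2,\beta_2>0$, $\kappa\ge0$, $c\in(-1,1)$, $G\in C^2([-1,1]^2)$, and
$\nu,\sigma\in C([-1,1])$ with $\nu>0$, $\sigma\ge0$.
\item[(H1)] $F_i\in C([-1,1])\cap C^2(-1,1)$, $\inf F_i''>0$, $F_i(0)=F_i'(0)=0$, and
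$F_i'(s)\to\pm\infty$ as $s\to\pm1$.
\item[(H2)] $m_i\in C([-1,1])$, $m_i>0$ in $(-1,1)$, and $m_i(\pm1)=0$.
\end{itemize}
For $\alpha=(\alpha_1,\alpha_2)\in[0,1)^2$ we define
\[
g_i(s)=(1-s^2)^{\alpha_i},\qquad \Theta_i(s)=\int_0^s\sqrt{g_i},\qquad
W_i''=\frac{g_i}{m_i},\quad W_i(0)=W_i'(0)=0 .
\]
The values $W_i(\pm1)\in(0,\infty]$ are defined as limits. The source must switch off in the
pure phases:
\begin{itemize}
\item[(H3)] $\sigma\,\big(|F_1'|+|W_1'|+1/g_1\big)$ is bounded on $(-1,1)$.
\end{itemize}
We set $\ell_\pm=\limsup_{s\to\pm1}\sigma(s)|F_1'(s)|$. These numbers vanish, for example, if
$F_1$ is given by \eqref{FH} and $\sigma$ is H\"older continuous.

Initial data have \emph{finite energy} if $\bu_0\in\bm L^2_\sigma$, $\phi_{i,0}\in V$,
$|\phi_{i,0}|\le1$ and $|\ov{\phi_{i,0}}|<1$. They are \emph{$\alpha$-admissible} if, in
addition, $W_i(\phi_{i,0})\in L^1(\Omega)$ for $i=1,2$.

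\subsection{Statement of results}
If $\Theta_i(\phi_i)\in H^2_N$, then $\phi_i$ is continuous, the set
$O_i=\{x\in\ov\Omega:|\phi_i(x)|<1\}$ is relatively open, and $\phi_i$ is locally $H^2$ in
$O_i$. Hence the last line of \eqref{sys} defines $\mu_i$ on $O_i$.

\begin{definition}\label{def}
Let $I=[0,T)$, $T\le\infty$. A pair $(\bu,\phi)$ is an \emph{$\alpha$-weak solution} of
\eqref{sys}--\eqref{bc} on $I$ if the following hold.

(a) $\bu\in C_w(I;\bm L^2_\sigma)\cap L^2_\loc(I;\bm H^1_\sigma)$,
$\phi_i\in C_w(I;V)\cap H^1_\loc(I;V^*)$, $|\phi_i|\le1$,
$\Theta_i(\phi_i)\in L^2_\loc(I;H^2_N)$, and the initial data are attained.

(b) For a.e.\ $t$ we have $\mu_i\in H^1_\loc(O_i\cap\Omega)$, and
\[
\cD=\int_\Omega\nu(\phi_1)|D\bu|^2+\sum_i\int_{O_i}m_i(\phi_i)|\nabla\mu_i|^2\in L^1_\loc(I).
\]
We set $\bJ_i=m_i(\phi_i)\nabla\mu_i$ on $O_i$ and $\bJ_i=\mathbf 0$ elsewhere.

(c) For all $\xi\in V$ and a.e.\ $t$,
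\begin{equation}\label{wCH}
\langle\partial_t\phi_i,\xi\rangle=(\phi_i\bu-\bJ_i,\nabla\xi)-(S_i,\xi),
\end{equation}
and for all solenoidal $\bm\theta\in C_c^\infty(Q_T)^d$,
\begin{multline}\label{wNS}
\int_{Q_T}\Big(-\rho\bu\cdot\partial_t\bm\theta-\bu\otimes(\rho\bu-\gamma\bJ_1):\nabla\bm\theta
+\nu(\phi_1) D\bu:D\bm\theta\Big)\\
=\int_{Q_T}\Big(\sum_i\beta_i\nabla\phi_i\otimes\nabla\phi_i:\nabla\bm\theta
+\kappa\,\cN(\phi_1-\ov{\phi_1})\nabla\phi_1\cdot\bm\theta\Big).
\end{multline}

(d) For $s=0$ and a.e.\ $s\in I$, and for all $t\ge s$ in $I$,
\begin{equation}\label{EI}
E(t)+\int_s^t(\cD+\cR)\le E(s),
\end{equation}
where
\[
\cR=(\ov{\phi_1}-c)\Big[\int_{O_1}\sigma(\phi_1)\Big(\mu_1-\frac\gamma2|\bu|^2\Big)
+\int_{\Omega\setminus O_1}\zeta\Big]
\]
for some measurable $\zeta$ with $|\zeta|\le\ell_\pm$ on $\{\phi_1=\pm1\}$.
\end{definition}

When $\ell_\pm=0$, the function $\zeta$ disappears and \eqref{EI} is the energy law of smooth
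solutions, written as an inequality.

\begin{theorem}\label{T1}
Assume (H0)--(H3). For all $\alpha$-admissible data there is an $\alpha$-weak solution on
$[0,\infty)$. In particular, if
\[
\int_{-1}^1\frac{(1-s^2)^{1+\alpha_i}}{m_i(s)}\,\mathrm ds<\infty,\qquad i=1,2,
\]
then such a solution exists for all finite energy data.
\end{theorem}

An \emph{equilibrium} is a pair $\phi_*\in(H^2_N)^2$ with $\|\phi_{*,i}\|_{L^\infty}<1$ for
which $\mu_1,\mu_2$ are constant and $S_1=0$.

\begin{theorem}\label{T2}
Assume (H0)--(H3), and let $(\bu,\phi)$ be any $\alpha$-weak solution on $[0,\infty)$ with
$\alpha$-admissible data.

(i) We have
\[
\sup_{t\ge0}\Big(E(t)+\sum_i\int_\Omega W_i(\phi_i(t))
+\sum_i\int_t^{t+1}\|\Theta_i(\phi_i)\|_{H^2}^2\Big)+\int_0^\infty\cD<\infty .
\]

(ii) Every sequence $t_n\to\infty$ has a subsequence along which $(\bu,\phi)(t_n)$ converges
in $\bm L^2_\sigma\times V^2$ to $(\mathbf 0,\phi_*)$ for some equilibrium $\phi_*$.

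(iii) Suppose that $F_i$ and $G$ are real analytic in $(-1,1)$ and $(-1,1)^2$. Suppose also
that $\sigma\equiv0$, or $\ov{\phi_{1,0}}=c$, or $\sigma>0$ on the closed segment joining
$\ov{\phi_{1,0}}$ and $c$. Then there are an equilibrium $\phi_\infty$ and $r,C>0$ such that
\[
(\bu,\phi)(t)\to(\mathbf 0,\phi_\infty)\ \text{ in }\bm L^2_\sigma\times V^2,\qquad
\|\phi(t)-\phi_\infty\|_{V^*}\le C(1+t)^{-r}.
\]
\end{theorem}

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T2}, assume that $m_i\in C^2(-1,1)$ and that
$\sigma(s)\int_0^s m_1^{-1}$ is bounded on $(-1,1)$. Then there are $T_*,\delta_*,C>0$ such
that
\[
\|\phi_i(t)\|_{L^\infty}\le1-\delta_*,\qquad \|\phi_i(t)\|_{H^2}\le C\qquad
\text{for all }t\ge T_*,\ i=1,2 .
\]
\end{theorem}

Analyticity is not needed in Theorem \ref{T3}, and its condition on $\sigma$ is part of (H3)
when $\alpha_1=0$. For $m_i=(1-s^2)^k$, the integral in Theorem \ref{T1} is finite exactly when
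$k<2+\alpha_i$. The next result shows that this range is optimal for each $\alpha$.

\begin{theorem}\label{T4}
Assume (H0)--(H2). Let $m_1(s)=(1-s^2)^k$ with $k\ge2$, and let $(1-s^2)F_1''$ be bounded.
Then there is a finite energy datum with no $\alpha$-weak solution on any interval $[0,T)$,
for any $\alpha$ with $2+\alpha_1\le k$.
\end{theorem}

Choosing $\alpha_i>k_i-2$ in these theorems gives the following statement for the model case.

\begin{corollary}\label{C1}
Assume (H0). Let $F_i$ be positive multiples of \eqref{FH}, $G$ a polynomial,
$m_i=(1-s^2)^{k_i}$ with $k_i>0$, and $\sigma=\sigma_0(1-s^2)^l$ with $\sigma_0\ge0$ and
$l\ge\max\{1,k_1-1\}$. If $k_1,k_2<3$, there is $\alpha$ such that every finite energy datum
has a global $\alpha$-weak solution. Each such solution is strictly separated after a finite
time and converges to an equilibrium. If $k_1\ge3$, some finite energy datum has no
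$\alpha$-weak solution for any $\alpha\in[0,1)^2$.
\end{corollary}

\begin{corollary}\label{C2}
Assume (H0), (H1), and let $m_i$ be Lipschitz and positive on $[-1,1]$. Then Theorems
\ref{T2} and \ref{T3} hold, with $\alpha=0$ and without (H3), for every weak solution in the
sense of \cite{OGW} (see Proposition \ref{POGW}).
\end{corollary}

\begin{remark}
The hypotheses of the degenerate theorem in \cite{OGW} imply ours with $\alpha=0$. Indeed,
they give $|F_1'|\le C|W_1'|$ and $\sigma|W_1'|\le C$. Under them a $0$-weak solution is also
a solution in the sense of \cite{OGW}: take $h=\chi_nm_i$ in \eqref{IBP} below and let
$n\to\infty$, noting that $(\chi_nm_i)'$ is uniformly bounded. Thus Theorems \ref{T1} and
\ref{T2} contain that theorem. They remove its restriction to $\sigma\equiv0$ or
$\ov{\phi_{1,0}}=c$ in the energy inequality and in the global bounds.
\end{remark}

\begin{remark}
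The condition $\Theta_i(\phi_i)\in H^2$ with $\alpha_i<1$ is the zero contact angle condition
of thin film theory. Theorem \ref{T4} does not exclude weaker solutions whose gradient jumps
at the boundary of a pure phase, and we do not address them. We also leave open uniqueness of
solutions, and uniqueness of the limit when the condition on $\sigma$ in Theorem
\ref{T2}(iii) fails. The proofs in Sections \ref{secLong} and \ref{secSep} apply to the single
degenerate Cahn--Hilliard equation after deleting $\bu$ and $\phi_2$.
\end{remark}

\section{Proof of Theorem \ref{T1}: Existence}\label{secEx}

\subsection{Weighted entropy estimates}\label{secEnt}
This subsection does not use $m_i(\pm1)=0$, and from (H3) it uses only the bound on
$\sigma W_1'$. We first consider one component and drop the index $i$.

Let $\mathcal X_\alpha$ be the set of $\phi\in V$ with $|\phi|\le1$ and
$\Theta(\phi)\in H^2_N$. Second derivatives of $\phi$ are taken in $O=\{|\phi|<1\}$ and
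extended by zero. Recall that $\nabla\phi=0$ a.e.\ outside $O$. Put
\[
K=\sqrt{g(\phi)}\Big(|D^2\phi|+\frac{|\nabla\phi|^2}{1-\phi^2}\Big)\mathbf 1_O,\qquad
I(h)=\int_\Omega\big(h(\phi)|\Delta\phi|^2+h'(\phi)|\nabla\phi|^2\Delta\phi\big)
\]
for $h\in C_c^2(-1,1)$. To pass from the weight $g$ to the weight $1$ we use
\[
\omega_j=\frac{(1+j)g}{1+jg},\qquad v_j=\int_0^\phi\sqrt{\omega_j},\qquad j\ge0 .
\]
Thus $\omega_0=g$, $v_0=\Theta(\phi)$, and $v_j\to\phi$ uniformly as $j\to\infty$. The next
lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{calc}
Every $\phi\in H^2_N$ with $|\phi|\le1$ belongs to $\mathcal X_\alpha$. For
$\phi\in\mathcal X_\alpha$ we have $v_j\in H^2_N$ and
\begin{gather}
|\nabla\phi|^2\le K,\qquad\|K\|\le C\|\Theta(\phi)\|_{H^2},\qquad
|I(\chi_n\omega_j)|\le C_j\|K\|^2,\label{Kb}\\
\liminf_{n\to\infty}I(\chi_n\omega_j)\ge c_1\|v_j\|_{H^2}^2-C(1+\|\nabla\phi\|^2),\label{coer}
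\end{gather}
where $c_1,C>0$ depend only on $\Omega$ and $\alpha$.
\end{lemma}

Let $\phi\in\mathcal X_\alpha$ and $P\in V$. Suppose that $\mu=-\beta\Delta\phi+F'(\phi)+P$
belongs to $H^1_\loc(O\cap\Omega)$ with $\int_Om(\phi)|\nabla\mu|^2<\infty$. For
$h\in C_c^2(-1,1)$, the support of $h(\phi)$ is a compact subset of $O$, and $\mu$ is $H^1$
near it. Hence, for $\bm\eta\in V^d$ with $\bm\eta\cdot\bn=0$,
\begin{equation}\label{IBP}
\int_\Omega h(\phi)\nabla\mu\cdot\bm\eta=\beta\int_\Omega\Delta\phi\,\dv(h(\phi)\bm\eta)
+\int_\Omega h(\phi)\big(F''(\phi)\nabla\phi+\nabla P\big)\cdot\bm\eta .
\end{equation}
The same argument with $\bm\eta=\nabla\phi$ gives
\begin{equation}\label{Phi}
\Phi(h):=\int_\Omega h(\phi)\nabla\mu\cdot\nabla\phi
=\beta I(h)+\int_\Omega h(\phi)\big(F''(\phi)|\nabla\phi|^2+\nabla P\cdot\nabla\phi\big).
\end{equation}
In particular, $\Phi(h)\ge\beta I(h)-\|\nabla P\|\|\nabla\phi\|$ if $0\le h\le1$.

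Now let $(\bu,\phi)$ be an $\alpha$-weak solution, and put
\[
\begin{gathered}
a=\ov{\phi_1}-c,\qquad \Sigma=\int_\Omega\sigma(\phi_1),\qquad b=|a|\Sigma,\\
X=\sum_i\|\Theta_i(\phi_i)\|_{H^2}^2,\qquad Y=\sum_i\int_\Omega W_i(\phi_i).
\end{gathered}
\]
Testing \eqref{wCH} with $1$ shows that $\ov{\phi_2}$ is constant and $|\Omega|a'=-a\Sigma$.
So $\ov{\phi_1}$ moves monotonically from $\ov{\phi_{1,0}}$ towards $c$, and
\begin{equation}\label{mass}
\int_s^tb=|\Omega|\,\big|\ov{\phi_1}(s)-\ov{\phi_1}(t)\big|\le2|\Omega| .
\end{equation}
Since $|\phi_i|\le1$, the definition of $P_i$ and \eqref{Kb} give
\begin{equation}\label{Pb}
\|P_i\|_{L^\infty}\le C,\qquad\|\nabla\phi_i\|\le CX^{1/4},\qquad
\|\nabla P_i\|\le C(1+X^{1/4}).
\end{equation}

For $h\in C_c^2(-1,1)$ let $W_{i,h}''=h/m_i$, $W_{i,h}(0)=W_{i,h}'(0)=0$. The function
$W_{i,h}'$ is Lipschitz, so $W'_{i,h}(\phi_i)$ is an admissible test function in \eqref{wCH}.
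The convective term vanishes, and the chain rule in $L^2(V)\cap H^1(V^*)$ yields
\begin{equation}\label{ren}
\frac{\mathrm d}{\mathrm dt}\int_\Omega W_{i,h}(\phi_i)
=-\Phi_i(h)-\big(S_i,W_{i,h}'(\phi_i)\big).
\end{equation}
If $0\le h\le g_1$, then $|S_1W_{1,h}'(\phi_1)|\le M_0:=2\sup\sigma|W_1'|$. By
\eqref{Kb}, \eqref{coer}, \eqref{Phi} and \eqref{Pb}, there are $c_0,C_0>0$ such that
\begin{equation}\label{prod}
\begin{gathered}
\Phi_i(\chi_ng_i)\ge-C(1+X),\\
\liminf_{n\to\infty}\sum_i\Phi_i(\chi_ng_i)-M_0|\Omega|\ge c_0X-C_0 .
\end{gathered}
\end{equation}
These constants depend on the mobilities only through an upper bound for $M_0$. Take
$h=\chi_ng_i$ in \eqref{ren}. Since $W_{i,h}\uparrow W_i$, monotone convergence and Fatou's
lemma give
\begin{equation}\label{ent}
Y(t)+c_0\int_0^tX\le Y(0)+C_0t .
\end{equation}

\subsection{The approximate problem}
We use the existence theorem of \cite{OGW} for non-degenerate mobilities.

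\begin{proposition}[\cite{OGW}]\label{POGW}
Assume (H0), (H1), and let $m_i$ be Lipschitz and positive on $[-1,1]$. For finite energy data
there is a global solution with $\bu$ as in Definition \ref{def}(a),
\[
\phi_i\in C_w([0,\infty);V)\cap L^2_\loc([0,\infty);H^2_N),\quad |\phi_i|<1\ \text{a.e.},\quad
\mu_i\in L^2_\loc([0,\infty);V),
\]
which attains the data and satisfies \eqref{wCH}, \eqref{wNS} and \eqref{EI}.
\end{proposition}

In \cite{OGW} the capillary force is written as $\sum_i\mu_i\nabla\phi_i$. It differs from the
force in \eqref{wNS} by a gradient. By Lemma \ref{calc}, these solutions are $\alpha$-weak
solutions for every $\alpha$, with $O_i$ of full measure.

Choose Lipschitz functions $m_i^\eps$ with $m_i+\eps\le m_i^\eps\le m_i+2\eps$, where
$0<\eps<1$. The potentials and the data are left unchanged. Let $(\bu^\eps,\phi^\eps)$ be the
corresponding solution. Since $W_i^\eps\le W_i$ and $|(W_1^\eps)'|\le|W_1'|$, estimate
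\eqref{ent} bounds $X^\eps$ in $L^1(0,T)$ uniformly in $\eps$. By (H3), \eqref{Kb} and
\eqref{Pb},
\[
|\cR^\eps|\le C\big(1+(X^\eps)^{1/2}+\|\bu^\eps\|^2\big).
\]
So \eqref{EI} and Gronwall's lemma yield
\begin{equation}\label{unif}
\sup_{[0,T]}E^\eps+\int_0^T(\cD^\eps+X^\eps)\le C_T .
\end{equation}

\subsection{Passage to the limit as $\eps\to0$}
All limits are taken along a diagonal subsequence and hold for every $T$. The index $i$ is
omitted when possible.

\emph{The phase fields.} By \eqref{wCH} and \eqref{unif}, $\phi^\eps$ is bounded in
$L^\infty(0,T;V)\cap H^1(0,T;V^*)$. Hence $\phi^\eps\to\phi$ in $C([0,T];L^2)$ and a.e.
Therefore $\Theta(\phi^\eps)\to\Theta(\phi)$ weakly in $L^2(0,T;H^2_N)$, and strongly in
$L^2(0,T;V)$ by interpolation. It follows that $\nabla\phi^\eps\to\nabla\phi$ a.e.\ on
$\{|\phi|<1\}$. On $\{|\phi|=1\}$ we have
\[
|\nabla\phi^\eps|^2\le K^\eps\,(1-|\phi^\eps|^2)^{1-\alpha/2}\to0\quad\text{in }L^1 .
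\]
As $\nabla\phi^\eps$ is bounded in $L^4(Q_T)$ by \eqref{Kb}, we obtain $\phi^\eps\to\phi$ in
$L^2(0,T;V)$.

\emph{The fluxes.} Let $\widehat\bJ$ be the weak $L^2(Q_T)$ limit of
$\sqrt{m^\eps(\phi^\eps)}\nabla\mu^\eps$. Then
$\bJ^\eps\rightharpoonup\sqrt{m(\phi)}\,\widehat\bJ$, which vanishes on $\{|\phi|=1\}$ by (H2).

Let $h\in C_c(-1,1)$. For $n$ large, $\Psi(s)=\int_0^s\chi_n$ is the identity near
$\operatorname{supp}h$. Moreover, $\Psi(\phi^\eps)$ is bounded in $L^2(0,T;H^2)$, because
$\Psi\circ\Theta^{-1}$ is smooth. Hence
\begin{equation}\label{wk}
h(\phi^\eps)\Delta\phi^\eps\rightharpoonup h(\phi)\Delta\phi,\qquad
h(\phi^\eps)\mu^\eps\rightharpoonup h(\phi)\mu\qquad\text{in }L^2(Q_T).
\end{equation}
For $\bm\eta\in C_c^\infty(Q)^d$, the function $\dv(\chi_n(\phi^\eps)\bm\eta)$ converges
strongly in $L^2$ and is supported where $\chi_{2n}(\phi^\eps)=1$. Passing to the limit in
$\int_Q\chi_n(\phi^\eps)\nabla\mu^\eps\cdot\bm\eta
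=-\int_Q\mu^\eps\dv(\chi_n(\phi^\eps)\bm\eta)$ gives
\[
\int_Q\frac{\chi_n(\phi)}{\sqrt{m(\phi)}}\,\widehat\bJ\cdot\bm\eta
=-\int_Q\mu\,\dv(\chi_n(\phi)\bm\eta).
\]
By separability, the corresponding identity in $\Omega$ holds for a.e.\ $t$, all $n$ and all
test fields. On a ball compactly contained in $O(t)\cap\Omega$ we have $\chi_n(\phi(t))=1$ for
large $n$. Thus $\mu(t)\in H^1_\loc(O(t)\cap\Omega)$ and
$\widehat\bJ=\sqrt{m(\phi)}\nabla\mu$ there. This proves (b) and \eqref{wCH}.

\emph{The velocity.} We argue as in \cite{ADGn}. Let $\bu$ be the weak limit of $\bu^\eps$ in
$L^2(0,T;\bm H^1_\sigma)$. The field $\mathbb P(\rho^\eps\bu^\eps)$ is bounded in
$L^\infty(0,T;\bm L^2_\sigma)$, and by \eqref{wNS} its time derivative is bounded in
$L^2(0,T;(\bm H^3_\sigma)^*)$. So it converges to $\mathbb P(\rho\bu)$ in
$C([0,T];(\bm H^1_\sigma)^*)$. Pairing with $\bu^\eps$ gives
$\int_{Q_T}\rho^\eps|\bu^\eps|^2\to\int_{Q_T}\rho|\bu|^2$, whence $\bu^\eps\to\bu$ in
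$L^2(Q_T)$. We can now pass to the limit in \eqref{wNS}.

The map $\mathbf v\mapsto\mathbb P(\rho(t)\mathbf v)$ is a uniformly coercive isomorphism of
$\bm L^2_\sigma$, and $\rho\in C([0,T];L^2)$. Therefore the weak continuity of
$\mathbb P(\rho\bu)$ implies $\bu\in C_w([0,T];\bm L^2_\sigma)$ and $\bu(0)=\bu_0$.

\emph{The energy inequality.} We have $E^\eps(s)\to E(s)$ for $s=0$ and a.e.\ $s$, and
$\int_s^t\cD\le\liminf\int_s^t\cD^\eps$. By (H3), $\sigma/\sqrt{g_1}$ extends continuously by
zero to $\pm1$. It is thus a uniform limit of compactly supported functions. Since
$\sqrt{g_1(\phi_1^\eps)}\Delta\phi_1^\eps$ is bounded in $L^2(Q_T)$, \eqref{wk} gives
$\sigma(\phi_1^\eps)\Delta\phi_1^\eps\rightharpoonup\sigma(\phi_1)\Delta\phi_1$.

The bounded functions $(\sigma F_1')(\phi_1^\eps)$ have a weak-$*$ limit $\zeta$. By a.e.\
convergence, $\zeta=(\sigma F_1')(\phi_1)$ on $\{|\phi_1|<1\}$ and $|\zeta|\le\ell_\pm$ on
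$\{\phi_1=\pm1\}$. The other terms of $\cR^\eps$ converge strongly. Hence \eqref{EI} holds for
a.e.\ $t$, and for all $t$ by weak continuity of the solution and lower semicontinuity of $E$.

Finally, $W_i$ is bounded under the integral condition in the theorem, so all finite energy
data are then $\alpha$-admissible. \qed

\section{Proof of Theorem \ref{T2}: Global Bounds and Convergence}\label{secLong}

\subsection{States with small dissipation}
We again consider one component.

\begin{lemma}\label{rigid}
For all $R,\delta_0>0$ there are $\delta,\eta>0$ with the following property. Let
$\phi\in\mathcal X_\alpha$ and $P\in V\cap L^\infty(\Omega)$ satisfy
\[
\|\Theta(\phi)\|_{H^2}+\|P\|_V+\|P\|_{L^\infty}\le R,\qquad|\ov\phi|\le1-\delta_0 .
\]
If $\mu=-\beta\Delta\phi+F'(\phi)+P\in H^1_\loc(O\cap\Omega)$ and
$\int_Om(\phi)|\nabla\mu|^2\le\eta$, then $\|\phi\|_{L^\infty}\le1-\delta$.
\end{lemma}

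\begin{proof}
Otherwise there are such pairs $(\phi_n,P_n)$ whose dissipation tends to zero and with
$\|\phi_n\|_{L^\infty}\to1$. Along a subsequence,
$\Theta(\phi_n)\rightharpoonup\Theta(\phi)$ in $H^2$, $\phi_n\to\phi$ uniformly, and
$P_n\rightharpoonup P$ in $V$. Thus $\phi\in\mathcal X_\alpha$, $\|\phi\|_{L^\infty}=1$,
$\|P\|_{L^\infty}\le R$, and $O\ne\emptyset$ because $|\ov\phi|<1$. On balls compactly
contained in $O\cap\Omega$ we have $\mu_n\rightharpoonup\mu$ and $\nabla\mu_n\to0$ in $L^2$.
So $\mu$ is locally constant in $O$.

Consequently $\Phi(h)=0$ for all $h$, and \eqref{Phi} gives
$\beta I(\chi_n\omega_j)\le\|\nabla P\|\|\nabla\phi\|$. By \eqref{coer}, $v_j$ is bounded in
$H^2_N$, so $\phi\in H^2_N$. Applying \eqref{Kb} with $\alpha=0$, we find
$|\nabla\phi|^2/(1-\phi^2)\in L^2(O)$.

Let $U$ be a connected component of $O$, and let $\mu_U$ be the value of $\mu$ there. Choose
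$s_0\in(0,1)$ with $F'(s_0)\ge|\mu_U|+R+1$. Then $\beta\Delta\phi\ge1$ on
$U\cap\{\phi>s_0\}$. Put $f_n(s)=(s-s_0)_+\chi_n(s)$. By continuity, $f_n(\phi)$ vanishes near
the relative boundary of $U$, so $f_n(\phi)\mathbf 1_U\in V$. Therefore
\[
\frac1\beta\int_Uf_n(\phi)\le\int_Uf_n(\phi)\Delta\phi=-\int_Uf_n'(\phi)|\nabla\phi|^2
\le\int_O|\chi_n'(\phi)||\nabla\phi|^2 .
\]
The right-hand side tends to zero by dominated convergence. Hence $\phi\le s_0$ on $U$. In the
same way, $\phi$ is bounded away from $-1$ on $U$. So $U$ is both open and closed in
$\ov\Omega$. This gives $U=\ov\Omega$, contradicting $\|\phi\|_{L^\infty}=1$.
\end{proof}

Fix a solution as in Theorem \ref{T2}. Let $\cT\subset(0,\infty)$ be a set of full measure on
which all its pointwise-in-time properties hold, including \eqref{EI} with initial time in
$\cT$. Put $R_0=1+2C_0/c_0$. By \eqref{Pb} and Lemma \ref{rigid}, there are $\delta,\eta>0$
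such that $\|\phi_i(t)\|_{L^\infty}\le1-\delta$ at all \emph{good times}
\[
\cG=\{t\in\cT:X(t)\le R_0,\ \cD(t)\le\eta\}.
\]
Let $\cB=(0,\infty)\setminus\cG$. At a good time $m_i(\phi_i)$ is bounded below, and $\phi_i$
and $\mu_i$ are bounded in $H^2$ and $L^2$, respectively. Elliptic regularity and Korn's
inequality then give
\begin{equation}\label{good}
\begin{gathered}
\|\phi_i\|_{L^\infty}\le1-\delta,\qquad\|\phi_i\|_{H^3}+\|\mu_i\|_V\le C,\\
\|\nabla\mu_i\|^2+\|\bu\|_{H^1}^2\le C\cD\qquad\text{on }\cG .
\end{gathered}
\end{equation}

\subsection{A Lyapunov functional}\label{secLyap}
Fix $n_0$ with $\chi_{n_0}=1$ on $[-1+\delta,1-\delta]$, and define
\[
Z=\sum_i\int_\Omega\big(W_i-W_{i,\chi_{n_0}g_i}\big)(\phi_i).
\]
Then $0\le Z\le Y\le Z+C$, and $Z=0$ on $\cG$. By \eqref{ent}, $Z$ is locally bounded.

\begin{lemma}\label{LZ}
There is $C_1>0$ such that, for all $0\le s\le t$,
\[
Z(t)+\frac{c_0}4\int_s^t(1+X)\mathbf 1_\cB\le Z(s)+C_1\int_s^t\cD .
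\]
\end{lemma}

\begin{proof}
Use \eqref{ren} with $h=(\chi_n-\chi_{n_0})g_i$, $n\ge n_0$. Its right-hand side vanishes on
$\cG$, since $h$ and $W_{i,h}'$ vanish on $[-1+\delta,1-\delta]$. On $\cB$ we use
\eqref{prod} and
\[
\sum_i|\Phi_i(\chi_{n_0}g_i)|\le C\cD^{1/2}X^{1/4}\le\frac{c_0}4(1+X)+C\cD .
\]
Letting $n\to\infty$, we obtain
\[
Z(t)-Z(s)\le\int_{\cB\cap(s,t)}\Big(C_0-c_0X+\frac{c_0}4(1+X)+C\cD\Big).
\]
If $X>R_0$, then $C_0-c_0X\le-\frac{c_0}2(1+X)$. At almost every other time in $\cB$ we have
$\cD>\eta$, and so $C_0-c_0X\le-\frac{c_0}2(1+X)+C\cD$.
\end{proof}

\begin{lemma}\label{LR}
For every $\eps>0$ there is $C_\eps$ such that, for a.e.\ $t$,
\[
|\cR|\le\frac12\cD+\eps(1+X)\mathbf 1_\cB+C_\eps b\,(1+\|\bu\|^2).
\]
\end{lemma}

\begin{proof}
We use $|a|\le2$ and $\|\sigma(\phi_1)\|^2\le C\Sigma$. The kinetic term satisfies
\[
\frac{|\gamma a|}2\int_\Omega\sigma(\phi_1)|\bu|^2
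\le C|a|\Sigma^{1/2}\|\bu\|^{1/2}\|\nabla\bu\|^{3/2}\le\frac14\cD+Cb\|\bu\|^2 .
\]
On $\cG$, by \eqref{good} and the Poincar\'e inequality,
\begin{equation}\label{Rgood}
\Big|a\int_\Omega\sigma(\phi_1)\mu_1\Big|\le b|\ov{\mu_1}|+C|a|\Sigma^{1/2}\|\nabla\mu_1\|
\le\frac14\cD+Cb .
\end{equation}
On $\cB$ we estimate the terms of $\mu_1$ separately. As $\sigma\le Cg_1$,
\[
\int_{O_1}\sigma(\phi_1)\big(|\Delta\phi_1|+|P_1|\big)\le C\Sigma^{1/2}X^{1/2}+C\Sigma .
\]
Extend $\zeta$ to $O_1$ by $(\sigma F_1')(\phi_1)$, so that $\zeta$ is bounded. We claim that
\begin{equation}\label{zeta}
\|\zeta\|_{L^1}\le C\Sigma+C\Sigma^{1/2}\|\nabla\phi_1\| .
\end{equation}
Where $\phi_1$ is bounded away from $\pm1$ we have $|\zeta|\le C\sigma(\phi_1)$. By symmetry it
suffices to treat the values near $1$. If $\sigma$ vanishes near $1$, so does $\zeta$.

Otherwise choose $\sup_t\ov{\phi_1}<s_1<s_2<1$ with $\sigma>0$ on $[s_1,s_2]$. The function
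$f=\min\{(\phi_1-s_1)_+,s_2-s_1\}$ vanishes on a set whose measure is bounded below, because
$\phi_1\ge-1$ and $\sup_t\ov{\phi_1}<s_1$. Poincar\'e's inequality gives
\[
|\{\phi_1\ge s_2\}|\le C\|\nabla f\|_{L^1}
\le C\|\nabla\phi_1\|\,|\{s_1<\phi_1<s_2\}|^{1/2}\le C\|\nabla\phi_1\|\Sigma^{1/2}.
\]
This proves \eqref{zeta}. Thus, on $\cB$, the non-kinetic part of $\cR$ is bounded by
$Cb+Cb^{1/2}(1+X)^{1/2}$, and Young's inequality finishes the proof.
\end{proof}

Let $\cL=E+Z/(4C_1)$. Combining \eqref{EI} with Lemmas \ref{LZ} and \ref{LR} for small $\eps$,
we find $c_2>0$ such that, for $s\in\cT\cup\{0\}$ and $t\ge s$,
\begin{equation}\label{Lyap}
\cL(t)+c_2\int_s^t\big(\cD+(1+X)\mathbf 1_\cB\big)\le\cL(s)+C\int_s^tb\,(1+\|\bu\|^2).
\end{equation}
The functional $\cL$ is bounded below and $\|\bu\|^2\le C(\cL+C)$. Since $b\in L^1(0,\infty)$
by \eqref{mass}, Gronwall's lemma yields
\begin{equation}\label{glob}
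\sup_{t\ge0}\cL(t)+\int_0^\infty\cD+\int_\cB(1+X)<\infty .
\end{equation}
As $X\le R_0$ on $\cG$, this proves (i). It also shows that $\cB$ has finite measure.

\subsection{Convergence to equilibrium}
By \eqref{Lyap} and \eqref{glob}, the function $\cL(t)+C\int_t^\infty b$ is nonincreasing on
$\cT$. Hence $\cL$ has a limit $\cL_\infty$ along $\cT$, and
$\limsup_{t\to\infty}E(t)\le\cL_\infty$ along all times. From \eqref{wCH},
\begin{equation}\label{dt}
\|\partial_t\phi\|_{V^*}\le C(\cD^{1/2}+b^{1/2}).
\end{equation}

Suppose that $s_n\in\cG$, $s_n\to\infty$ and $\cD(s_n)+b(s_n)\to0$. By \eqref{good}, a
subsequence of $\phi(s_n)$ converges in $H^2$ to an equilibrium $\phi_*$. Since $\cL=E$ on
$\cG$, we have $\Ef(\phi_*)=\cL_\infty$.

Given $t_n\to\infty$, such times $s_n$ can be chosen in $(t_n-1,t_n)$, because
$\cD+b+\mathbf 1_\cB$ is integrable. By \eqref{dt}, $\phi(t_n)\to\phi_*$ in $V^*$, hence weakly
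in $V$. The terms of $\Ef$ that do not contain $\nabla\phi_i$ converge, and
$\limsup E(t_n)\le\Ef(\phi_*)$. This forces $\bu(t_n)\to\mathbf 0$ in $\bm L^2_\sigma$ and
$\phi(t_n)\to\phi_*$ in $V^2$, which proves (ii).

For (iii), put $e(t)=\ov{\phi_1}(t)-\lim_{\tau\to\infty}\ov{\phi_1}(\tau)$. We claim that
\begin{equation}\label{exp}
|e(t)|+b(t)\le C\exp(-\lambda t)\quad\text{for some }\lambda>0 .
\end{equation}
This is trivial if $\sigma\equiv0$ or $a(0)=0$. In the remaining case it suffices to show that
$\liminf_{t\to\infty}\Sigma(t)>0$. If this failed, (ii) would give an equilibrium with
$\sigma(\phi_{*,1})\equiv0$. But the continuous function $\phi_{*,1}$ attains its mean value,
at which $\sigma$ is positive.

We use the \L ojasiewicz--Simon inequality in the form of \cite[Theorem 2]{FM}. Let
$\mathcal Y\subset\mathcal H$ be a Banach space continuously embedded in a Hilbert space, and
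let $\mathcal E$ be $C^2$ near a critical point $x_*\in\mathcal Y$. Suppose that its
$\mathcal H$-gradient $\mathcal M$ is analytic from a neighborhood of $x_*$ into $\mathcal H$,
and that $\mathcal M'(x_*)$ is Fredholm of index zero. Then, for some $p_*\in(\frac12,1]$,
\begin{equation}\label{LS}
|\mathcal E(x)-\mathcal E(x_*)|\le C\|\mathcal M(x)\|_{\mathcal H}^{2p_*}\quad
\text{for $x$ near }x_* .
\end{equation}
We apply this to $\Ef(\phi_*+\cdot)$, where $\phi_*$ is an equilibrium and $\mathcal Y$,
$\mathcal H$ are the mean-zero subspaces of $(H^2_N)^2$ and $L^2(\Omega)^2$. The gradient is
$(\mu_i-\ov{\mu_i})_i$. It is analytic because $\phi_*$ is strictly separated and
$H^2\subset C(\ov\Omega)$. Its derivative is a compact perturbation of the isomorphism
$(-\beta_i\Delta)_i$.

Put $\cD_*=\cD+\mathbf 1_\cB$. We claim that, for some $p\in(\frac12,1)$ and all large
$t\in\cT$,
\begin{equation}\label{claim}
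\cL(t)-\cL_\infty\le C\big(\cD_*(t)^p+|e(t)|\big).
\end{equation}
If not, there are $s_n\to\infty$ in $\cT$ with
\begin{equation}\label{neg}
\cL(s_n)-\cL_\infty>n\big(\cD_*(s_n)^{\frac12+\frac1n}+|e(s_n)|\big).
\end{equation}
Since $\cL$ is bounded, $\cD_*(s_n)\to0$. So $s_n\in\cG$ for large $n$, and along a
subsequence $\phi(s_n)\to\phi_*$ in $H^2$, with $\Ef(\phi_*)=\cL_\infty$. The pair
$\phi(s_n)-(e(s_n),0)$ has the same means as $\phi_*$. Its energy and its gradient differ from
those of $\phi(s_n)$ by $O(|e(s_n)|)$. Thus \eqref{LS} and \eqref{good} give
\[
\cL(s_n)-\cL_\infty\le C\big(\cD(s_n)^{p_*}+|e(s_n)|\big),
\]
which contradicts \eqref{neg} for large $n$.

Let $y(t)=\exp(-\lambda t)+\int_t^\infty\cD_*$. By \eqref{Lyap}, \eqref{mass}, \eqref{exp} and
\eqref{claim}, we have $y\le C(-y')^p$ for a.e.\ large $t$. Therefore
$y(t)\le Ct^{-1-2r}$, where $1+2r=p/(1-p)>1$. The Cauchy--Schwarz inequality gives
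$\int_t^{2t}\cD^{1/2}\le Ct^{-r}$. Summing over dyadic intervals and using \eqref{dt} and
\eqref{exp}, we get
\[
\int_t^\infty\|\partial_t\phi\|_{V^*}\le Ct^{-r}.
\]
So $\phi(t)$ converges in $V^*$ at this rate. Together with (ii), this proves (iii). \qed

\section{Proof of Theorem \ref{T3}: Eventual Separation}\label{secSep}

We show that separation persists for a fixed time after every good time $t_0\in\cG$. Each
component is treated separately, so we drop the index $i$. In this section $W$ denotes the
unweighted entropy: $W''=1/m$, $W(0)=W'(0)=0$. By hypothesis $SW'(\phi)$ is bounded; it is
understood to be zero where $S=0$. By Theorem \ref{T2}(i), $\|\bu\|$, $\|\nabla\phi\|$ and
$\|P\|_V$ are bounded on $[0,\infty)$.

\subsection{The unweighted entropy inequality}
Take $h=\chi_n\omega_j$ in \eqref{ren} and integrate from $t_0$. We have $0\le W_h\le W$, and
$W(\phi(t_0))$ is bounded by \eqref{good}. Lemma \ref{calc} and Fatou's lemma give
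\[
\int_{t_0}^t\|v_j\|_{H^2}^2\le C(1+t-t_0),
\]
uniformly in $j$. Hence $\phi\in L^2(t_0,t;H^2_N)$. Estimate \eqref{Kb} with $\alpha=0$ and
dominated convergence now show that $I(\chi_n)\to\|\Delta\phi\|^2$ in $L^1(t_0,t)$.

Fix $n_1$ with $\chi_{n_1}=1$ on $[-1+\frac\delta4,1-\frac\delta4]$, and put
\[
M=\chi_{n_1}m\in C_c^2(-1,1),\qquad \widehat P=P+\int_0^\phi\chi_{2n_1}F'' .
\]
Then $\widehat P$ is bounded in $L^\infty(0,\infty;V)$. Use \eqref{ren} and \eqref{Phi} with
$h=\chi_n$, note that $\chi_nF''\ge\chi_{2n_1}F''$ for large $n$, and let $n\to\infty$. This
gives
\begin{equation}\label{ent0}
\int_\Omega W(\phi(t))\le\int_\Omega W(\phi(t_0))
-\int_{t_0}^t\Big(\beta\|\Delta\phi\|^2+(\nabla\widehat P,\nabla\phi)+(S,W'(\phi))\Big).
\end{equation}

\subsection{Comparison with a separated solution}
We regard $\bu$, $\widehat P$ and $S$ as given and consider
\begin{equation}\label{cmp}
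\begin{gathered}
\langle\partial_t\tp,\xi\rangle=\big(\tp\bu-m(\tp)\nabla\tmu,\nabla\xi\big)-(S,\xi)
\quad\text{for }\xi\in V,\\
\tmu=-\beta\Delta\tp+\widehat P,\qquad\tp(t_0)=\phi(t_0).
\end{gathered}
\end{equation}
The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{local}
There are $\tau,C>0$, independent of $t_0\in\cG$, such that \eqref{cmp} has a solution
\[
\tp\in L^8(t_0,t_0+\tau;H^3_N)\cap W^{1,8}(t_0,t_0+\tau;V^*)\cap C([t_0,t_0+\tau];H^2_N)
\]
with $\|\tp(t)\|_{L^\infty}\le1-\frac\delta2$ and $\|\tp(t)\|_{H^2}\le C$.
\end{lemma}

We prove that $w=\phi-\tp$ vanishes. Write $\tm=m(\tp)=M(\tp)$ and
\[
H(t)=\int_\Omega\big(W(\phi)-W(\tp)-W'(\tp)w\big)\ge\frac{\|w\|^2}{2\max m},\qquad H(t_0)=0 .
\]
Mollification in time shows that
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\big(W(\tp)+W'(\tp)w\big)
=\langle\partial_t\phi,W'(\tp)\rangle+\langle\partial_t\tp,w/\tm\rangle .
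\]
Insert \eqref{wCH} and \eqref{cmp}. The two convective terms add up to
$(\tp\bu,\nabla W'(\tp))=0$. With \eqref{ent0} we obtain $H(t)\le\int_{t_0}^t\Gamma$, where
\begin{align*}
\Gamma={}&-\beta\|\Delta\phi\|^2-(\nabla\widehat P,\nabla\phi)
+\Big(\bJ,\frac{\nabla\tp}{\tm}\Big)
+\Big(\nabla\tmu,\nabla w-\frac{m'(\tp)}{\tm}w\nabla\tp\Big)-\int_\Omega\Gamma_S,\\
\Gamma_S={}&S\Big(W'(\phi)-W'(\tp)-\frac w{\tm}\Big).
\end{align*}
Set
\[
q_1=\frac{M(\phi)-M(\tp)}{\tm},\qquad q_2=q_1-\frac{M'(\tp)}{\tm}w .
\]
By \eqref{IBP} with $h=M$ and $\bm\eta=\nabla\tp/\tm$,
\[
\Big(\chi_{n_1}(\phi)\bJ,\frac{\nabla\tp}{\tm}\Big)
=\beta\big(\Delta\phi,\Delta\tp+\dv(q_1\nabla\tp)\big)
+\big((1+q_1)\nabla\widehat P,\nabla\tp\big).
\]
We also have
\begin{gather*}
(\nabla\tmu,\nabla w)=\beta(\Delta\tp,\Delta w)+(\nabla\widehat P,\nabla w),\\
(\Delta\phi,\dv(q_1\nabla\tp))=(\Delta w,\dv(q_1\nabla\tp))-(q_1\nabla\Delta\tp,\nabla\tp).
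\end{gather*}
Substituting these three identities, we arrive at
\[
\Gamma=-\beta\|\Delta w\|^2+\beta\big(\Delta w,\dv(q_1\nabla\tp)\big)
+(q_2\nabla\tmu,\nabla\tp)
+\Big((1-\chi_{n_1}(\phi))\bJ,\frac{\nabla\tp}{\tm}\Big)-\int_\Omega\Gamma_S .
\]

Since $M\in C_c^2$, we have $|q_1|\le C|w|$, $|\nabla q_1|\le C(|\nabla w|+|w||\nabla\tp|)$ and
$|q_2|\le Cw^2$. Moreover,
\[
1-\chi_{n_1}(\phi)+|\Gamma_S|\le Cw^2 .
\]
Indeed, where $|w|\le\delta/4$ the first term vanishes and Taylor's formula applies to the
second, and elsewhere both are bounded. Using \eqref{GN} and $\|\tp\|_{H^2}\le C$, we get
\begin{gather*}
\|\dv(q_1\nabla\tp)\|\le C\big(\|w\|_{L^\infty}+\|\nabla w\|_{L^3}\big)
\le C\|w\|^{1/4}\|w\|_{H^2}^{3/4},\\
\int_\Omega w^2\big(|\nabla\tmu|+|\bJ|\big)|\nabla\tp|
\le C\big(\|\nabla\tmu\|+\|\bJ\|\big)\|w\|\,\|w\|_{H^2}.
\end{gather*}
Because $\|w\|_{H^2}\le C(\|\Delta w\|+\|w\|)$, Young's inequality yields
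\[
\Gamma\le C\big(1+\|\nabla\tmu\|^2+\|\bJ\|^2\big)H .
\]
The coefficient is integrable in time. By Gronwall's lemma, $\phi=\tp$ on $[t_0,t_0+\tau]$.

Since $\cB$ has finite measure, the interval $(t-\tau,t)$ meets $\cG$ for all large $t$. This
proves Theorem \ref{T3} with $\delta_*=\delta/2$. \qed

\begin{proof}[Proof of Corollary \ref{C2}]
Here $W_1'$ is bounded, so Section \ref{secEnt} applies. The condition $m_i(\pm1)=0$ is not
used in Sections \ref{secLong} and \ref{secSep}. The rest of (H3) enters only in the estimate
of $\cR$ on $\cB$ in Lemma \ref{LR}.

To replace that estimate, test the equation for $\mu_1$ with $\phi_1-\ov{\phi_1}$ and use the
standard inequality \cite{MZ}
\[
\|F_1'(\phi_1)\|_{L^1}\le C\big(F_1'(\phi_1),\phi_1-\ov{\phi_1}\big)+C,
\]
valid because $\ov{\phi_1}$ stays in a compact subset of $(-1,1)$. This gives
$|\ov{\mu_1}|\le C(1+\|\nabla\mu_1\|)$. Since $\|\nabla\mu_1\|^2\le C\cD$ and $b$ is bounded,
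the conclusion of \eqref{Rgood} holds at almost every time. So Lemma \ref{LR} remains valid.
\end{proof}

\section{Proof of Theorem \ref{T4}: Sharpness}\label{secSharp}

Choose $\varpi>0$ so small that the set
\[
\mathcal A=\big\{\phi\in V^2:\ |\phi_i|\le1,\ \ov{\phi_1}=c,\ \ov{\phi_2}=0,\
|\{\phi_1=1\}|\ge\varpi\big\}
\]
is nonempty. The measure of $\{\phi_1=1\}$ is upper semicontinuous under a.e.\ convergence.
Hence $\mathcal A$ is weakly sequentially closed, and $\Ef$ has a minimizer $\phi_0$ in
$\mathcal A$. Let $\bu_0=\mathbf 0$, and suppose that an $\alpha$-weak solution with
$2+\alpha_1\le k$ exists on $[0,T)$. Then $a\equiv0$, so $S_1=0$ and $\cR=0$.

We first show that the volume of the pure phase is conserved. For $0<\eps<1$ let
\[
f_\eps(s)=1-\chi\Big(\frac{1-s}{\eps}\Big),\qquad h_\eps=m_1f_\eps''\in C_c^\infty(-1,1).
\]
Then $W_{1,h_\eps}=f_\eps$. The function $h_\eps$ is supported in
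$[1-\eps,1-\frac\eps2]$, and
\[
|h_\eps|+(1-s^2)|h_\eps'|\le C(1-s^2)^{k-2}\le Cg_1 .
\]
By \eqref{Phi} and the assumption on $F_1''$,
\[
|\Phi_1(h_\eps)|\le C\int_{\{1-\eps\le\phi_1<1\}}\big(K_1^2+K_1+|\nabla P_1||\nabla\phi_1|\big).
\]
The right-hand side tends to zero in $L^1_\loc([0,T))$ by dominated convergence. As
$f_\eps\to\mathbf 1_{\{1\}}$ pointwise on $[-1,1]$, identity \eqref{ren} gives
$|\{\phi_1(t)=1\}|=|\{\phi_{1,0}=1\}|$ for all $t$.

Thus $\phi(t)\in\mathcal A$, and $E(t)\ge\Ef(\phi_0)=E(0)$. The energy inequality forces
$\cD=0$ a.e. Lemma \ref{rigid} then gives $\|\phi_1(t)\|_{L^\infty}<1$ for a.e.\ $t$. This
contradicts $|\{\phi_1(t)=1\}|\ge\varpi$. \qed

\appendix
\section{Proof of Lemma \ref{calc}}\label{appA}

The integrations by parts below are first carried out for smooth functions in $H^2_N$ and
then extended by density.

\emph{Step 1.} Let $v=\Theta(\phi)$, $L=\Theta(1)$, and $f=L\pm v+\eps>0$. As in \cite{LV},
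\[
\int_\Omega\frac{|\nabla f|^4}{f^2}=\int_\Omega\frac{\dv(|\nabla f|^2\nabla f)}f
\le C\|D^2f\|\Big(\int_\Omega\frac{|\nabla f|^4}{f^2}\Big)^{1/2}.
\]
Let $\eps\to0$. Since $L-|\Theta(s)|$ is comparable to $(1-s^2)^{1+\alpha/2}$, we obtain
\[
\int_O\frac{g(\phi)|\nabla\phi|^4}{(1-\phi^2)^2}\le C\|D^2v\|^2 .
\]
On $O$ we have $\sqrt g\,D^2\phi=D^2v-(\sqrt g)'\nabla\phi\otimes\nabla\phi$ and
$|(\sqrt g)'|\le\sqrt g/(1-s^2)$. Hence $\|K\|\le C\|v\|_{H^2}$. The bound
$|\nabla\phi|^2\le K$ follows from $\sqrt g\ge1-s^2$. Also
\[
|(\chi_n\omega_j)^{(l)}|\le C_j\,g\,(1-s^2)^{-l},\qquad l=0,1,2,
\]
which gives the last estimate in \eqref{Kb}.

\emph{Step 2.} Let $\Psi\in C^2(-1,1)$ satisfy $\Psi(0)=0$ and
$|\Psi'|+(1-s^2)|\Psi''|\le C\sqrt g$. Put $\Psi_n(s)=\int_0^s\chi_n\Psi'$. Then
$\Psi_n(\phi)$ is a $C^2$ function of $v$, so it belongs to $H^2_N$. Its Hessian is dominated
by $CK$ and converges pointwise. Therefore $\Psi(\phi)\in H^2_N$, with Hessian
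\[
\big(\Psi'(\phi)D^2\phi+\Psi''(\phi)\nabla\phi\otimes\nabla\phi\big)\mathbf 1_O .
\]
This shows that $v_j\in H^2_N$. Applying the same statement with exponent $0$ in place of
$\alpha$, and with $\Psi=\Theta$, proves the first assertion of the lemma.

\emph{Step 3.} Let $h\in C_c^2(-1,1)$. In computing $I(h)$ we may replace $\phi$ by
$\int_0^\phi\chi_n\in H^2_N$ with $n$ large. Apply the divergence theorem to the two fields
\[
h'(\phi)|\nabla\phi|^2\nabla\phi\quad\text{and}\quad
h(\phi)(\Delta\phi\,\nabla\phi-D^2\phi\,\nabla\phi).
\]
On $\partial\Omega$ we have $-\bn\cdot D^2\phi\nabla\phi=\mathrm{II}(\nabla\phi,\nabla\phi)$,
where $\mathrm{II}$ is the second fundamental form. With
$A_1=\int_\Omega h'|\nabla\phi|^2\Delta\phi$ and
$A_2=\int_\Omega h'\nabla\phi\cdot D^2\phi\nabla\phi$, we find
\begin{gather*}
A_1+2A_2=-\int_\Omega h''|\nabla\phi|^4,\\
A_1-A_2=\int_\Omega h\big(|D^2\phi|^2-|\Delta\phi|^2\big)
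+\int_{\partial\Omega}h\,\mathrm{II}(\nabla\phi,\nabla\phi).
\end{gather*}
Eliminating $A_2$ gives
\[
3I(h)=\int_\Omega\big(h|\Delta\phi|^2+2h|D^2\phi|^2-h''|\nabla\phi|^4\big)
+2\int_{\partial\Omega}h\,\mathrm{II}(\nabla\phi,\nabla\phi).
\]
Take $h=\chi_n\omega_j$. The volume integrand is dominated by $C_jK^2$, and
$h|\nabla\phi|^2\le|\nabla v_j|^2$ on $\partial\Omega$. Since $\omega_j$ is concave,
\begin{equation}\label{A1}
3\liminf_{n\to\infty}I(\chi_n\omega_j)\ge
\int_O\big(2\omega_j|D^2\phi|^2+|\omega_j''||\nabla\phi|^4\big)
-C\int_{\partial\Omega}|\nabla v_j|^2 .
\end{equation}

A direct computation gives $(g')^2\le\Lambda g|g''|$ with $\Lambda=\alpha/(1-\alpha)$. Write
$\omega_j=f_j(g)$, where $f_j$ is increasing and concave with $f_j(0)=0$. Then
$|\omega_j''|\ge f_j'(g)|g''|$ and $gf_j'(g)\le\omega_j$. Hence
$(\omega_j')^2\le\Lambda\omega_j|\omega_j''|$, and by Step 2
\[
|D^2v_j|^2\le\Big(2\omega_j|D^2\phi|^2+\frac\Lambda2|\omega_j''||\nabla\phi|^4\Big)\mathbf 1_O .
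\]
Finally, the trace inequality and $\omega_j\le1$ give
$\int_{\partial\Omega}|\nabla v_j|^2\le\eps\|D^2v_j\|^2+C_\eps\|\nabla\phi\|^2$. Inserting
these two bounds in \eqref{A1} proves \eqref{coer}. \qed

\section{Proof of Lemma \ref{local}}\label{appB}

Shift $t_0$ to $0$, write $\phi^0=\phi(t_0)$, and let $\tau\le1$. Define $A:H^3_N\to V^*$ and
$B:V\to V^*$ by
\[
\langle Bf,\xi\rangle=(m(\phi^0)\nabla f,\nabla\xi),\qquad Ay=B(-\beta\Delta y).
\]
On the mean-zero subspace of $V^*$, the inner product $\langle f,B^{-1}f'\rangle$ is equivalent
to the usual one, uniformly in $t_0$ by \eqref{good}. In this inner product $A$ is self-adjoint
and positive, and its domain consists of the mean-zero elements of $H^3_N$. Also, $A$
annihilates constants.

By de Simon's theorem \cite{dS}, nonnegative self-adjoint operators on Hilbert spaces have
maximal $L^8$ regularity, with a universal constant. So $y'+Ay=f$, $y(0)=0$, has a unique
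solution in
\[
\mathbb X=\{y\in L^8(0,\tau;H^3_N)\cap W^{1,8}(0,\tau;V^*):y(0)=0\},
\]
and $\|y\|_{\mathbb X}\le C\|f\|_{L^8(0,\tau;V^*)}$. The trace space $(V^*,H^3_N)_{7/8,8}$
embeds in $H^2_N=[V^*,H^3_N]_{3/4}$. Thus $\mathbb X\subset C([0,\tau];H^2_N)$, and the
embedding constant is independent of $\tau$ because $y(0)=0$.

The function $\tp=\phi^0+y$ solves \eqref{cmp} if and only if $y'+Ay=f(y)$, where
\[
\langle f(y),\xi\rangle=\Big(\beta\big(m(\tp)-m(\phi^0)\big)\nabla\Delta y
+m(\tp)\nabla(\beta\Delta\phi^0-\widehat P)+\tp\bu,\ \nabla\xi\Big)-(S,\xi).
\]
On the ball $\|y\|_{\mathbb X}\le\varrho$ we have $\|y\|_{L^\infty}\le C\varrho\le\delta/2$ if
$\varrho$ is small, and $m$ is Lipschitz on $[-1+\frac\delta2,1-\frac\delta2]$. The functions
$\nabla\Delta\phi^0$, $\nabla\widehat P$, $\bu$ and $S$ are bounded in $L^2(\Omega)$, uniformly
in $t$ and $t_0$. Hence, on this ball,
\begin{gather*}
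\|f(y)\|_{L^8(0,\tau;V^*)}\le C(\varrho^2+\tau^{1/8}),\\
\|f(y)-f(z)\|_{L^8(0,\tau;V^*)}\le C(\varrho+\tau^{1/8})\|y-z\|_{\mathbb X}.
\end{gather*}
Choose first $\varrho$ and then $\tau$ small, independently of $t_0$. The contraction principle
gives the required solution. \qed

\end{document}
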